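# The Bollobás–Eldridge conjecture on packing k graphs with n − k edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Eldridge conjectured in 1978 that any $k$ graphs on $n$ vertices, each with at most $n-k$ edges, pack into $K_n$. This was known for $k\le 3$. We prove it for every $k$ once $n\ge Ck^2$, and show that the quadratic order is necessary. More precisely, the conjecture is true until $k$ has order $\sqrt n$, false from there until $n-k$ has order $n^{3/4}\sqrt{\log n}$, and true again afterwards.

## 1. Introduction

Graphs $G_1,\dots,G_k$ on $n$ vertices *pack* if $K_n$ contains pairwise edge-disjoint copies of them. Bollobás and Eldridge [4] conjectured the following.

> **BE(n,k).** Any $k$ graphs on $n$ vertices, each with at most $n-k$ edges, pack.

The bound $n-k$ cannot be raised, since a star with $n-k+1$ edges does not pack with $k-1$ graphs that have no isolated vertices. This conjecture is distinct from the Bollobás–Eldridge–Catlin conjecture on maximum degrees.

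### Previous results

The case $k=2$ is due to Sauer and Spencer [12] and to Bollobás and Eldridge [4]. The case $k=3$ is due to Kheddouci, Marshall, Saclé and Woźniak [11]. The conjecture is recorded as open for $k\ge4$ in [10]. To my knowledge it was open for each fixed $k\geq 4$, even for large $n$. The closest results for general $k$ need stronger hypotheses.

- Bollobás, Kostochka and Nakprasit [6] pack about $\sqrt n/4$ graphs with at most $\alpha n$ edges each, for fixed $\alpha<1$ and large $n$.
- Żak [13] packs $k$ copies of one graph with at most $n-2(k-1)^3$ edges.
- Linearly many graphs can be packed under bounds on degeneracy and maximum degree [1, 7]. Janzer and Montgomery [9] pack linearly many trees of orders $n,n-1,\dots$.

### New results

Logarithms are natural.

**Theorem 1.** *There are absolute constants $c>0$ and $n_0$ such that, for integers $1\le k\le n$:*

*(a) BE(n,k) is true if $k\le c\sqrt n$.*

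*(b) BE(n,k) is false if $n\ge n_0$ and $\sqrt{2n}+6\le k\le n-25\,n^{3/4}\sqrt{\log n}$.*

*(c) BE(n,k) is true if $k\ge n-c\,n^{3/4}\sqrt{\log n}$.*

Thus the conjecture holds for each fixed $k$ and all large $n$, and fails in its unrestricted form. Both transitions are determined up to constant factors. I do not determine the constants.

The proof of (a) also gives the following.

**Theorem 2.** *For each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that any $k\le c_\varepsilon\sqrt n$ graphs on $n$ vertices, each with at most $(2-\varepsilon)n$ edges and maximum degree at most $(1-\varepsilon)n$, pack.*

The constant 2 is optimal, even for two graphs. Take a triangle and join each of $n-3$ further vertices to two of its corners, using the three pairs almost equally often. This graph has $2n-3$ edges and maximum degree about $2n/3$. Any two of its vertices have a common neighbour, so it does not pack with a spanning forest of two almost equal stars.

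### Method

Part (a) develops the strategy of Żak's paper on packing large trees [14], which builds on Alon and Yuster [3]. High-degree vertices of one graph share their positions only with low-degree vertices of the others, and the troublesome neighbours of the latter are placed early. Near-stars are handled by a small packing fixed in advance.

We carry this out for all the graphs at once. A two-pool construction and a weight function replace the random reservoirs of [3, 14]. Part (c) places the high-degree vertices on lines of an affine plane, and places the others using the colouring theorem of Alon, Krivelevich and Sudakov [2].

For Theorem 1(a), Theorem 1(c) and Theorem 2 it suffices to treat large $n$, since decreasing the constant then makes the remaining cases trivial. Vertices of $K_n$ are called *host vertices*.

## 2. Two lemmas

An $n$-vertex graph is *$\gamma$-split* if it has disjoint vertex sets $P^1,P^2$, called *pools*, such that:

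- each pool has at least $2\gamma n$ vertices, all of degree at most $1/\gamma$;
- $P^1\cup P^2$ is independent;
- no vertex has neighbours in both pools.

**Lemma 3.** *For each $\varepsilon\in(0,1)$ there is $\gamma\in(0,1/10]$ such that, for large $n$, every $n$-vertex graph $G$ with $e(G)\le(2-\varepsilon)n$ and $\Delta(G)\le(1-\varepsilon)n$ is $\gamma$-split.*

*Proof.* Put $b=\lceil16/\varepsilon\rceil$. Let $S$ be the set of vertices of degree at most $b$, and $T$ the set of vertices of degree more than $\sqrt n$. Then $|S|\ge(1-\varepsilon/4)n$ and $S\cap T=\emptyset$.

At most $e(G)/2\le(1-\varepsilon/2)n$ vertices of $S$ have two or more neighbours in $T$. So at least $\varepsilon n/4$ vertices $v\in S$ have at most one. For each such $v$, at most $1+(1-\varepsilon)n+b\sqrt n$ vertices lie within distance two of $v$. Hence at least $\varepsilon n/2$ vertices $v'\in S$ satisfy $N[v]\cap N[v']=\emptyset$.

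Colour the vertices independently and uniformly with colours 1 and 2. Let $Q^a$ be the set of $v\in S$ for which all of $N[v]$ has colour $a$. Then
$$\mathbb E\,|Q^1||Q^2|\ge\eta n^2,\qquad \eta=2^{-2b-2}\varepsilon^2/8 .$$
For some colouring, therefore, both sets have size at least $\eta n$. Choose independent sets $P^a\subseteq Q^a$ of size at least $\eta n/(b+1)$, and take $\gamma=\eta/(2b+2)$. ∎

The next lemma is the switching argument of Sauer and Spencer [12] with lists. Compare [8].

**Lemma 4.** *Let $G'$ and $H'$ be graphs on sets $U$ and $X$ of equal size, with maximum degrees at most $\Delta_1$ and $\Delta_2$. Let some pairs in $U\times X$ be called allowed. Suppose that each $v\in U$ is disallowed at no more than $a$ vertices of $X$, and that at each $y\in X$ more than $a+2\Delta_1\Delta_2+\Delta_1+1$ vertices are allowed. Then some bijection $U\to X$ uses only allowed pairs and maps no edge of $G'$ onto an edge of $H'$.*

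*Proof.* A *defect* of a bijection $f$ is a disallowed pair $(v,f(v))$ or an edge mapped onto an edge. Choose $f$ with the fewest defects, and suppose that $v$ is involved in one. Among the vertices $v'$ allowed at $f(v)$, discard those for which one of the following holds:

- $v'\in N_{G'}[v]$;
- $v$ is disallowed at $f(v')$;
- $f(v')$ has an $H'$-neighbour in $f(N_{G'}(v))$;
- $v'$ has a $G'$-neighbour in $f^{-1}(N_{H'}(f(v)))$.

At most $\Delta_1+1+a+2\Delta_1\Delta_2$ vertices are discarded, so some $v'$ remains. Exchange the images of $v$ and $v'$. Neither vertex is now in a defect, and defects involving neither are unchanged. This contradicts minimality. ∎

## 3. Proof of Theorems 1(a) and 2

### Preparation

For Theorem 2, all the graphs are $\gamma$-split by Lemma 3.

For Theorem 1(a), take $\gamma$ from Lemma 3 with $\varepsilon=0.1$. Call $G_i$ *star-like* if it has a vertex $u_i$ of degree more than $0.9n$. All other graphs are $\gamma$-split, and we call them *split*. In a star-like graph fewer than $0.1n$ edges miss $u_i$, so at least $0.7n$ neighbours of $u_i$ are leaves. These leaves form its single pool.

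Put
$$t=1/\gamma,\qquad \delta=\gamma/10,\qquad D=\delta\sqrt n .$$
Assume that $k\le\delta^4\sqrt n$ and that $n$ is large. Then $\delta\le1/100$ and $tk\le D$. Each graph has degree sum at most $4n$.

For Theorem 1(a), each $G_i$ has at most $n-k$ edges, and so at least $k$ components that are trees. Choose vertices $\ell_{ij}$, for $j\ne i$, of degree at most one in $k-1$ distinct tree components. If $G_i$ is star-like, avoid the component of $u_i$. Let $L_i$ be the set of chosen vertices. For Theorem 2, put $L_i=\emptyset$.

Define
$$B_i=\{v\in V(G_i):d_{G_i}(v)>D\}\cup N_{G_i}(L_i).$$
Remove $L_i\cup N_{G_i}(L_i)$ from the pools of $G_i$. Each pool keeps at least $\gamma n$ vertices. Let $P_i$ be the union of the reduced pools of $G_i$. Then:

**(P)** $P_i\cup L_i$ is independent and disjoint from $B_i$, and its vertices have degree at most $t$.

We place the vertices of each graph injectively on host vertices. A graph *uses* a host edge when both ends of one of its edges have been placed on that edge. No host edge will be used twice.

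### Step 1: the high-degree vertices

Place $B_1,\dots,B_k$ on disjoint host sets and identify each with its image. Their union $Z$ satisfies
$$|Z|\le k(4n/D+k)\le\delta n .$$
For all $i\neq j$ we now cover $B_j$ with unplaced vertices of $P_i\cup L_i$. Since $|Z|<\gamma n$, no pool runs out.

By (P), host edges inside $B_i$ can be used only by $G_i$. Edges between $B_i$ and $B_j$ can be used only by $G_i$ and $G_j$. So we may treat each pair $\{i,j\}$ separately.

For $v\in V(G_j)\setminus B_j$ and $i\ne j$, let $A_i(v)$ be the set of vertices of $B_i$ on which $G_j$ places a neighbour of $v$. We also ensure:

**(A)** For all such $v$ and $i$, some pool of $G_i$ has no $G_i$-neighbour in $A_i(v)$.

For every split graph $G_i$, fix a partition $B_i=B_i^1\cup B_i^2$ with $N_{G_i}(P_i^a)\cap B_i\subseteq B_i^a$ for $a=1,2$.

*Case 1: both graphs are split.* Say $i<j$. For $a=1,2$, let $G_i$ cover $B_j^a$ from $P_i^a$, and let $G_j$ cover $B_i^a$ from $P_j^{3-a}$.

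Between $B_i$ and $B_j$, the graph $G_i$ uses only edges of type $B_i^a$–$B_j^a$. The graph $G_j$ uses only edges of type $B_i^a$–$B_j^{3-a}$. So no edge is used twice.

A vertex $v$ of $G_j$ has neighbours in at most one pool. Hence $A_i(v)\subseteq B_i^a$ for some $a$, and $P_i^{3-a}$ satisfies (A). The same holds with $i$ and $j$ exchanged.

*Case 2: one of the graphs, say $G_i$, is star-like.* Put $C=N_{G_j}(\ell_{ji})$, so that $C\subseteq B_j$ and $|C|\le1$. Some pool of $G_j$ has no neighbour in $C$. If $G_j$ is split, this holds by definition. If $G_j$ is star-like, it holds because $u_j\notin C$.

- Let $G_j$ place $\ell_{ji}$ on $u_i$, and cover $B_i\setminus\{u_i\}$ from that pool.
- Let $G_i$ place $\ell_{ij}$ on the vertex of $C$, if there is one, and cover $B_j\setminus C$ from its pool.

The edges between $B_i$ and $B_j$ used by $G_j$ lie in
$$(\{u_i\}\times C)\ \cup\ \big((B_i\setminus\{u_i\})\times(B_j\setminus C)\big).$$
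Since $\ell_{ij}$ is not adjacent to $u_i$, those used by $G_i$ lie in the complementary set
$$\big(\{u_i\}\times(B_j\setminus C)\big)\ \cup\ \big((B_i\setminus\{u_i\})\times C\big).$$

For $v\in V(G_j)\setminus B_j$ we have $u_i\notin A_i(v)$, because $C\subseteq B_j$. So the pool of $G_i$ satisfies (A). For $v\in V(G_i)\setminus B_i$ we have $A_j(v)=\emptyset$, because the vertices that $G_i$ places on $B_j$ have all their neighbours in $B_i$. Thus (A) holds in both directions.

### Step 2: the heavy vertices

For $z\in B_i$ put $\omega(z)=d_{G_i}(z)$. Every vertex $v$ of $G_j$ that is still unplaced has degree at most $D$. Define its *weight* by
$$w(v)=\sum_{i\ne j}\ \sum_{z\in A_i(v)}\omega(z).$$
By (P), pool vertices have weight zero. Each $z\in Z$ contributes to at most $t$ weights in each graph, and $\sum_z\omega(z)\le4kn$. So the total weight over all graphs is at most $4tk^2n$.

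Call $v$ *heavy* if $w(v)>\delta n$. There are at most $4tk^2/\delta\le\delta^6n$ heavy vertices in total. Place all of them on pairwise distinct host vertices outside $Z$. Every newly used edge has an end occupied by only one graph, so no edge is used twice.

### Step 3: completion

We complete $G_1,\dots,G_k$ in turn. For a host vertex $y\notin Z$, let

- $\alpha(y)$ be the sum of the degrees of all vertices currently placed on $y$;
- $\beta(y)$ be the sum of the weights of the non-heavy vertices currently placed on $y$.

Initially $\alpha(y)\le D$ and $\beta(y)=0$. At the start of each turn, call $y$ *full* if $\alpha(y)>D$ or $\beta(y)>\delta n$. Only pool vertices will be placed on full vertices. Consequently, at all times,
$$\alpha(y)\le2D+tk\le3D,\qquad \beta(y)\le2\delta n. \tag{1}$$
The number of full vertices is at most $4kn/D+4tk^2/\delta\le\delta n$.

Consider the turn of $G_i$. Let $U$ be its set of unplaced vertices and $X$ the set of host vertices that it does not yet occupy. Then $|U|=|X|$ and $X\cap Z=\emptyset$. Let $H$ consist of all host edges currently used by the other graphs. By (P) and (1),
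$$d_H(x)\le\begin{cases}3D&\text{if }x\notin Z,\\ D&\text{if }x\in B_i,\\ \omega(x)+D&\text{if }x\in Z\setminus B_i.\end{cases}\tag{2}$$

Allow $v\in U$ at $y\in X$ unless one of the following holds:

- $y$ is full and $v\notin P_i$;
- a neighbour of $v$ is already placed on a vertex $x$ with $xy\in E(H)$.

Each $v\in U$ has degree at most $D$ and is not heavy. By (2), the number of vertices at which it is disallowed is at most
$$\delta n+w(v)+3D^2\le3\delta n .$$

Now fix $y\in X$. It carries at most one heavy vertex $v^*$, which belongs to another graph. If $v^*$ exists, use (A) to choose a pool $P$ of $G_i$ with no neighbour in $A_i(v^*)$. Otherwise let $P$ be any pool of $G_i$. Pool vertices are not heavy, so $|P\cap U|\ge\gamma n-|Z|\ge9\delta n$.

Suppose that $v\in P\cap U$ is disallowed at $y$. Then a neighbour of $v$ is placed on some $x\in N_H(y)$. By (P), $x\notin Z\setminus B_i$. Two possibilities remain.

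- $x\notin Z$. There are at most $3D$ choices of $x$, and the vertex of $G_i$ on $x$ has degree at most $D$. This accounts for at most $3D^2\le\delta n$ vertices $v$.
- $x\in B_i$. Some other graph uses $xy$, so $x\in A_i(v')$ for a vertex $v'$ placed on $y$. By the choice of $P$, the vertex $v'$ is not heavy. This accounts for at most $\beta(y)\le2\delta n$ vertices $v$.

So at least $6\delta n$ vertices are allowed at $y$. Since $6\delta n>3\delta n+6D^2+D+1$, Lemma 4 applies to $G_i[U]$ and $H[X]$ with $\Delta_1=D$ and $\Delta_2=3D$. It completes the placement of $G_i$ without using an edge of $H$, and it places only pool vertices on full vertices.

After $k$ turns we have a packing. This proves Theorems 1(a) and 2. ∎

## 4. Proof of Theorem 1(b)

Graphs in this section are padded with isolated vertices to have order $n$.

### The range √(2n) + 6 ≤ k ≤ n/3

We use the classical counting argument behind the Johnson bound. Put $s=\sqrt{2n}$, and let $t$ be the largest integer with $\binom t2\le n-k$. Then $t\le s$ and $t(t+1)>2(n-k)$, so $t^2-n>n-s-2k$.

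Suppose that $k$ copies of $K_t$ pack, with the host vertex $x$ lying in $r_x$ of the cliques. Two cliques share at most one vertex, so
$$\frac{(kt)^2}{n}\le\sum_xr_x^2\le kt+k(k-1).$$
Hence $k(t^2-n)\le n(t-1)$, which gives
$$g(k):=k(n-s-2k)<n(s-1).$$
For large $n$, however, both $g(s+6)=ns-30s-72$ and $g(n/3)$ exceed $n(s-1)$. As $g$ is concave, this is a contradiction.

There is also a small counterexample: **BE(31,10) is false.** The graph $K_7$ has $21=31-10$ edges. Since $\binom r2\ge2r-3$ for all integers $r\ge0$, ten edge-disjoint copies in $K_{31}$ would give
$$45=\binom{10}2\ge\sum_x\binom{r_x}2\ge140-93=47 .$$

### The range n/3 < k ≤ n − m₀

Here $m_0=25n^{3/4}\sqrt{\log n}$. It suffices to find $k_0=\lceil n/3\rceil$ graphs with at most $m_0$ edges each that do not pack, since we may add empty graphs. We use a first-moment argument. Compare [5] for two random graphs.

Put $t=\lceil4\sqrt n\rceil$ and $p=m_0/(t(t-1))\ge m_0/(17n)$. Take $k_0$ independent random graphs $G(t,p)$. Each has $m_0/2$ edges in expectation. By Chernoff's bound, with probability $1-o(1)$ all have at most $m_0$ edges.

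Fix injections of the $k_0$ vertex sets into the host. For a host edge $e$, let $r_e$ be the number of images that contain both its ends. Then
$$\sum_er_e=k_0\binom t2\ge5\binom n2,\qquad\text{so}\qquad\sum_e\lfloor r_e/2\rfloor\ge n(n-1).$$
For each $e$, form $\lfloor r_e/2\rfloor$ disjoint pairs from these $r_e$ graphs. Both members of a given pair use $e$ with probability $p^2$. These events, over all $e$ and all its pairs, depend on disjoint sets of random edges and so are independent.

The injections therefore form a packing with probability at most
$$\exp(-p^2n(n-1))\le\exp(-2n^{3/2}\log n).$$
There are at most $n^{k_0t}=\exp((4/3+o(1))n^{3/2}\log n)$ choices of injections. So with probability $1-o(1)$ there is no packing. ∎

## 5. Proof of Theorem 1(c)

Let $c>0$ be a small constant and let $n$ be large. We show that any $n$ graphs $G_1,\dots,G_n$ with at most $m=\lfloor cn^{3/4}\sqrt{\log n}\rfloor$ edges each pack. This implies (c).

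We use the following theorem.

**Theorem (Alon, Krivelevich and Sudakov [2]).** *There is an absolute constant $K$ with the following property. If a graph has maximum degree at most $\Delta$ and every neighbourhood spans at most $\Delta^2/f$ edges, where $2\le f\le\Delta^2$, then its chromatic number is at most $K\Delta/\log f$.*

Put $\lambda=\log^2n$. If $\xi$ is a sum of independent random variables with values in $[0,b]$, then $\mathbb Ee^{\xi/b}\le e^{2\mathbb E\xi/b}$. Hence
$$\Pr(\xi>2\mathbb E\xi+b\lambda)\le e^{-\lambda}. \tag{3}$$
We apply (3) polynomially many times, so all applications succeed with probability $1-o(1)$.

### The construction

Put
$$h=\lfloor\sqrt n/4\rfloor,\qquad R=\lceil n^{0.99}\rceil,\qquad d=2m/h,\qquad a=32m/R .$$
By deleting isolated vertices, assume that each $G_i$ has exactly $h+R$ vertices. Its *core* consists of $h$ vertices of largest degree. The other $R$ vertices are *outer*, and have degree at most $d$.

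Choose a prime $q$ with $\sqrt n\le q\le2\sqrt n$. Take the *grid* $\{1,\dots,h\}\times\mathbb F_q$ as the first $hq\le n/2$ host vertices. Its *lines* are the $q^2$ sets $\{(x,\mu x+\nu):1\le x\le h\}$ with $\mu,\nu\in\mathbb F_q$. Each point is on $q$ lines, and two lines share at most one point.

Give the graphs distinct lines $\Lambda_1,\dots,\Lambda_n$. For each $i$, make two uniformly random choices, with all choices independent:

- a bijection from the core of $G_i$ to $\Lambda_i$, which places the core;
- an ordering $v_{i,1},\dots,v_{i,R}$ of its outer vertices.

The outer vertices are placed in rounds $r=1,\dots,R$. In round $r$, let $S_i$ be the set of host vertices carrying the already placed neighbours of $v_{i,r}$. Thus $|S_i|\le d$. Define a graph $\Gamma_r$ on $\{1,\dots,n\}$ by joining distinct $i,j$ when $S_i\cap S_j\ne\emptyset$. Give $i$ the weight
$$\rho_{i,r}=\frac{|N(v_{i,r})\cap\{v_{i,r+1},\dots,v_{i,R}\}|}{R-r},\qquad\text{with }\rho_{i,R}=0 .$$

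Colour $\Gamma_r$ properly with $\chi(\Gamma_r)$ colours. Within each colour class, start from singletons and repeatedly merge two parts whose combined weight is at most $a$. At the end, every part is a singleton or has weight at most $a$. Moreover, at most one part in each class has weight at most $a/2$.

For each part $I$, create a new host vertex and place $v_{i,r}$ on it for all $i\in I$.

All these choices follow fixed deterministic rules. So the first $r$ rounds are determined by the history $\mathcal F_r$, which consists of the core bijections and all $v_{i,s}$ with $s\le r$.

The resulting copies are edge-disjoint. Two cores share at most one host vertex. The edges from the host vertex of a part $I$ to older host vertices go to the sets $S_i$ with $i\in I$, and these sets are pairwise disjoint.

The number of host vertices is at most
$$\frac n2+\sum_r\chi(\Gamma_r)+\frac2a\sum_{i,r}\rho_{i,r}. \tag{4}$$
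It remains to show that this is at most $n$ with positive probability.

Put
$$\pi_1=\frac m{hR}=n^{-0.74+o(1)},\qquad \pi_2=\frac{2m}{R(R-1)}=n^{-1.23+o(1)} .$$
The vertex $v_{i,r}$ is adjacent to the core vertex on a given point of $\Lambda_i$ with probability at most $\pi_1$. For a given $s\ne r$, it is adjacent to $v_{i,s}$ with probability at most $\pi_2$.

In particular $\mathbb E\rho_{i,r}\le\pi_2$, so the last term of (4) has expectation at most $2n(R-1)\pi_2/a=n/8$. By Markov's inequality, it is at most $n/4$ with probability at least $1/2$.

### The chromatic numbers

**Claim 5.** *With probability $1-o(1)$, for every $r$,*
$$\Delta(\Gamma_r)\le\Delta_r:=\frac{150\,dm}R+\frac{2d^2\lambda}{R-r+1}.$$

*Proof.* Fix $r$ and $i$, and put $M=R-r+1$.

First count the $j\neq i$ for which $S_i\cap S_j$ contains a grid point. Condition on the random choices for $G_i$. At most $dq$ other lines meet $S_i$, each in one point. The corresponding events are independent and have probability at most $\pi_1$ each. Since $q/h\le9$, (3) bounds their number by $18dm/R+\lambda$.

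Next let $y$ be a host vertex created for a part $I$ in a round $s<r$. Put
$$J_r(y)=\sum_{j\in I}|N(v_{j,s})\cap\{v_{j,r},\dots,v_{j,R}\}| .$$
Given $\mathcal F_s$, the summands are independent, lie in $[0,d]$, and have means $\rho_{j,s}M$. If $I$ has weight at most $a$, then (3) gives
$$J_r(y)\le2aM+d\lambda. \tag{5}$$
If $I$ is a singleton, (5) is trivial.

The numbers $J_r(y)$ are determined by $\mathcal F_{r-1}$. Condition on a history $\mathcal F_{r-1}$ for which (5) holds for all $y$, and on $v_{i,r}$. For $j\ne i$, the events that $S_j$ contains a non-grid vertex of $S_i$ are now independent. Their probabilities sum to at most
$$\sum_{y\in S_i\text{ non-grid}}\frac{J_r(y)}M\le2ad+\frac{d^2\lambda}M .$$
By (3), at most $4ad+2d^2\lambda/M+\lambda$ of them occur.

Adding the two counts gives $146dm/R+2d^2\lambda/M+2\lambda$. This is at most $\Delta_r$, because $dm/R\ge n^{0.01}$ for large $n$. ∎

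**Claim 6.** *With probability $1-o(1)$, for every $r$, any two vertices of $\Gamma_r$ have at most $2\lambda$ common neighbours.*

*Proof.* Fix $r$. Let $Q_i$ be the set of grid points in $S_i$, and let $T_i$ be the set of rounds $s$ for which $v_{i,s}$ is adjacent to $v_{i,r}$. Both sets have size at most $d=n^{1/4+o(1)}$, and depend only on the random choices for $G_i$. If $il$ is an edge of $\Gamma_r$, then $Q_i\cap Q_l\ne\emptyset$ or $T_i\cap T_l\ne\emptyset$.

Given its size, $T_j$ is a uniformly random subset of the $R-1$ rounds other than $r$. So for $i\ne j$,
$$\Pr(|T_i\cap T_j|\ge10)\le\Big(\frac{d^2}{R-1}\Big)^{10}=n^{-4.9+o(1)} .$$
By a union bound we may assume that $|T_i\cap T_j|<10$ for all $i\neq j$ and all $r$.

Fix $i\ne j$, and condition on choices for $G_i$ and $G_j$ satisfying this bound. A common neighbour $l$ of $i$ and $j$ satisfies one of the following three conditions. We bound the expected number of indices $l\notin\{i,j\}$ satisfying each.

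1. *$Q_l$ meets both $Q_i$ and $Q_j$.* The line $\Lambda_l$ then contains a point of $Q_i$ and a different point of $Q_j$, or it contains the unique point of $Q_i\cap Q_j$. There are at most $d^2+q$ such lines. The expectation is at most $(d^2+q)\pi_1=n^{-0.24+o(1)}$.

2. *$T_l$ meets $T_i\cap T_j$.* The expectation is at most $10n\pi_2=n^{-0.23+o(1)}$.

3. *$Q_l\cup T_l$ contains an element $x$ of $Q_i\cup Q_j\cup T_i\cup T_j$, and also a round $s\ne x$ of $T_i\cup T_j$.* The expected number of pairs $(l,x)$ satisfying the first requirement is at most $2dq\pi_1+2dn\pi_2$. Given $v_{l,r}$ and the vertex of $G_l$ assigned to the point or round $x$, each round $s\ne x$ lies in $T_l$ with probability at most $d/(R-2)$. The expectation is therefore at most
$$(2dq\pi_1+2dn\pi_2)\,\frac{2d^2}{R-2}=n^{-0.47+o(1)} .$$

Whether $l$ satisfies at least one condition depends only on the random choices for $G_l$. These events are therefore independent, and their probabilities sum to $o(1)$. Now apply (3). ∎

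Suppose that the conclusions of both claims hold. Every neighbourhood in $\Gamma_r$ then spans at most $\Delta_r\lambda=\Delta_r^2/f$ edges, where $f=\Delta_r/\lambda\ge n^{1/200}$. Also
$$\sum_r\Delta_r\le150\,dm+2d^2\lambda(1+\log R)\le151\,dm\le1359\,c^2n\log n .$$
The Alon–Krivelevich–Sudakov theorem gives
$$\sum_r\chi(\Gamma_r)\le\frac{200K}{\log n}\sum_r\Delta_r\le\frac n4,$$
provided $c$ is a sufficiently small absolute constant.

So (4) is at most $n$ with probability at least $1/2-o(1)$. Restoring the isolated vertices gives a packing into $K_n$. This completes the proof of Theorem 1. ∎
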